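\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\Te}{\mathcal T_g^{\geq\epsilon}}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Teichm\"uller and Thurston distances]{Teichm\"uller and Thurston distances between thick surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the comparison between the Teichm\"uller metric and Thurston's metric on the thick part of Teichm\"uller space depends on the genus $g$. The extremal dilatation between two thick surfaces is at most a constant times $(\log g)^2$ times the product of the two extremal Lipschitz constants, and the factor $(\log g)^2$ is optimal. We show that the best additive constant in the theorem of Choi and Rafi is $\frac12\log g+O(1)$, find all possible values of the three distances at the scale $\log g$, and prove a sharp comparison on tangent spaces.
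\end{abstract}

\maketitle

\section{Introduction}

Let $\T_g$ be the Teichm\"uller space of a closed oriented surface of genus $g\geq2$, and let $\Te$ be the set of its points with systole at least $\epsilon$. Among the homeomorphisms from $X$ to $Y$ that respect the markings, let $K(X,Y)$ be the least quasiconformal dilatation and $L(X,Y)$ the least Lipschitz constant. The Teichm\"uller metric and Thurston's asymmetric metric are
\[ d_T=\tfrac12\log K,\qquad d_L=\log L. \]
Choi and Rafi showed that $|d_T-d_L|$ is bounded on $\Te$ by a constant depending on $\epsilon$ and $g$. We address the problem of what remains of this comparison as $g\to\infty$.

Throughout, $\epsilon>0$ is arbitrary but fixed, and $C$ denotes a large constant that depends only on $\epsilon$ and may change from line to line. Our main result is the following.

\begin{theorem}\label{main}
For all $g\geq 2$ and all $X,Y\in\Te$,
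\begin{equation}\label{eq:main}
K(X,Y)\leq C(\log g)^2\,L(X,Y)\,L(Y,X).
\end{equation}
For every large $g$ there are $X,Y\in\Te$ with
\[ L(X,Y)\leq C,\qquad L(Y,X)\leq C,\qquad K(X,Y)\geq(\log g)^2/C. \]
\end{theorem}

\noindent Wolpert's inequality \cite{Wol79} says that $L\leq K$. Hence on $\Te$ the length spectrum metric $d_S(X,Y)=\max\{d_L(X,Y),d_L(Y,X)\}$ satisfies
\[ d_T-\log\log g-C\ \leq\ d_S\ \leq\ 2d_T. \]
One of the two Thurston distances alone carries much less information. The next theorem says exactly how much.

\begin{theorem}\label{region}
\begin{enumerate}
\item As $g\to\infty$,
\[ \sup_{X,Y\in\Te}\big|d_L(X,Y)-d_T(X,Y)\big|=\tfrac12\log g+O_\epsilon(1). \]
\item A point $(a,b,t)\in\R^3$ is the limit, as $g\to\infty$, of
\[ \frac1{\log g}\big(d_L(X_g,Y_g),\ d_L(Y_g,X_g),\ d_T(X_g,Y_g)\big) \]
for some $X_g,Y_g\in\Te$ if and only if
\begin{equation}\label{eq:region}
\max\{a,b\}\leq\min\{2t,\ t+\tfrac12\}\quad\text{and}\quad 2t\leq a+b.
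\end{equation}
\end{enumerate}
\end{theorem}

\noindent The point $(1,0,\frac12)$ shows that the identity of $\Te$ is not a quasi-isometry between $d_L$ and $d_T$ with constants independent of $g$.

For a tangent vector $\xi$ to $\T_g$, let $\|\xi\|_T$ be its Teichm\"uller norm, and put $\|\xi\|_S=\sup_\gamma|d\log\ell(\gamma)(\xi)|$, where $\gamma$ runs over all closed geodesics. Wolpert's inequality gives $\|\xi\|_S\leq2\|\xi\|_T$. In the other direction we prove the following.

\begin{theorem}\label{norm}
For all large $g$, the supremum of $\|\xi\|_T/\|\xi\|_S$ over the non-zero tangent vectors based in $\Te$ lies between $(\log g)/C$ and $C\log g$.
\end{theorem}

\subsection{History and related works}
The length spectrum metric goes back to Sorvali \cite{Sor72}. Thurston \cite{Thu86} introduced $d_L$ and proved that $L(X,Y)$ is the largest ratio $\ell_Y(\gamma)/\ell_X(\gamma)$. Kerckhoff \cite{Ker80} had expressed $K(X,Y)$ in the same way by extremal lengths. Li \cite{Li03} showed that $d_S$ and $d_T$ are not bi-Lipschitz equivalent on the whole of $\T_g$. The result closest to ours is that of Choi and Rafi.

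\medskip\noindent\textbf{Theorem} (\cite{CR07})\textbf{.} \emph{For every $g$ and $\epsilon$ there is $c(g,\epsilon)$ such that $|d_L-d_T|\leq c(g,\epsilon)$ on $\Te$.}\medskip

\noindent Their proof measures both distances on a short marking. The size of such a marking depends on the genus, and the growth of $c(g,\epsilon)$ is not determined there. Rafi and Tao \cite{RT13} later proved that the thick part of moduli space has diameter of order $\log g$ in each of the two metrics. We know of no earlier sharp comparison in the genus for arbitrary pairs of thick surfaces.

For surfaces of infinite type, related comparisons are due to Shiga \cite{Shi03}, Alessandrini--Liu--Papadopoulos--Su \cite{ALPS} and \v Sari\'c \cite{Sar12}, for surfaces with a pants decomposition of bounded lengths. That hypothesis is not available here, since closed surfaces may require pants curves of length at least a constant times $\sqrt g$ \cite[Chapter 5]{Bus92}.

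\subsection{Proof sketch of Theorem \ref{main}}
There are three steps.

\subsubsection{A substitute for the short marking}
In fixed genus, the extremal length of a curve is estimated by the squares of its intersection numbers with short curves; see Minsky \cite{Min96}. We use instead a measure on closed geodesics of length $O(\log g)$. It has bounded density, and it detects every geodesic near every point (Proposition \ref{test}). It comes from pairing random geodesic segments with nearby endpoints. Closing up long segments is familiar from the work of Kahn and Markovic \cite{KM15}. We use only the pigeonhole principle, because the rate of mixing is not uniform on $\Te$.

\subsubsection{Using both Lipschitz constants}
We carry the measure of $Y$ over to $X$. Its curves become longer by a factor at most $L(Y,X)$. Its density on $X$ can be read from intersection numbers with curves of $X$, and these are controlled by $L(X,Y)$. The Cauchy--Schwarz inequality then gives \eqref{eq:main}.

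\subsubsection{Examples}
We replace the collar of a long geodesic by a long cylinder of pinched negative curvature with a short core, and then uniformize. Controlling the new hyperbolic metric by an intermediate metric and the Ahlfors--Schwarz lemma is a method of Brooks \cite{Bro99}, also used in \cite{WZ25}.

\subsection*{Plan of the paper}
Section \ref{s2} contains estimates for extremal length. In Section \ref{s3} we construct the measure on closed geodesics, and in Section \ref{s4} we prove \eqref{eq:main}. Section \ref{s5} describes the examples. The proofs of Theorems \ref{main} and \ref{region} are completed in Section \ref{s6}, and Theorem \ref{norm} is proved in Section \ref{s7}. Section \ref{s8} contains some remarks.

\section{Preliminaries}\label{s2}

\subsection{Curves and their lifts}
A \emph{curve} is a non-trivial free homotopy class of closed paths. It need not be simple or primitive. Let $X=\Gamma\backslash\HH$, and let $h\in\Gamma$ represent the curve $\gamma$. The \emph{lifts} of $\gamma$ are the lines $u\cdot\mathrm{axis}(h)$ with $u\in\Gamma/\langle h\rangle$, counted with multiplicity. The intersection number $i(\gamma,\beta)$ is the number of $\langle h\rangle$-orbits of lifts of $\beta$ that cross the axis of $h$. It is symmetric and independent of $X$.

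For $p\in X$, let $N_\gamma(p)=N^X_\gamma(p)$ be the number of lifts of $\gamma$ within distance $1$ of a lift $\tilde p$ of $p$. Unfolding gives
\begin{equation}\label{eq:unfold}
\int_XN_\gamma\,dA=2\sinh(1)\,\ell_X(\gamma).
\end{equation}
There is $D=D(\epsilon)$ such that, for $X\in\Te$, the projection of any ball of radius $2$ in $\HH$ to $X$ is at most $D$-to-one.

\subsection{Extremal length}
For a Borel function $\sigma\geq0$ on $X$, let $\ell_\sigma(\gamma)$ be the infimum of $\int\sigma\,ds$ over the rectifiable representatives of $\gamma$. For a simple curve $\gamma$,
\[ \Ext_X(\gamma)=\sup_\sigma\frac{\ell_\sigma(\gamma)^2}{\int_X\sigma^2\,dA}=\inf_{\mathcal A}\frac1{\operatorname{mod}\mathcal A}, \]
where $\mathcal A$ runs over the embedded annuli with core $\gamma$ \cite{Str84}. The formulas of Thurston and Kerckhoff are
\[ L(X,Y)=\sup_\gamma\frac{\ell_Y(\gamma)}{\ell_X(\gamma)},\qquad K(X,Y)=\sup_{\gamma\text{ simple}}\frac{\Ext_Y(\gamma)}{\Ext_X(\gamma)}. \]
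The first supremum is the same over all curves and over simple curves.

The equidistant curves of $\gamma$ at signed distances $r\in[-1,1]$ all represent $\gamma$. In Fermi coordinates, the integral over $r$ of their $\sigma$-lengths is $\int_X\sigma N_\gamma\,dA$. Thus for every curve $\gamma$,
\begin{equation}\label{eq:avg}
\ell_\sigma(\gamma)\leq\frac12\int_X\sigma N_\gamma\,dA.
\end{equation}

\begin{lemma}\label{ext}
If $X\in\Te$ and $\gamma$ is simple, then
\[ \frac{\ell_X(\gamma)^2}{4\pi g}\leq\Ext_X(\gamma)\leq\int_XN_\gamma^2\,dA\leq C\,\ell_X(\gamma)^2. \]
\end{lemma}
\begin{proof}
For the first inequality take $\sigma=1$. The second follows from \eqref{eq:avg} and the Cauchy--Schwarz inequality. A line that meets the unit ball about $\tilde p$ has length at least $2$ inside the ball of radius $2$. Hence $N_\gamma\leq D\ell_X(\gamma)$, and the third inequality follows from \eqref{eq:unfold}.
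\end{proof}

\begin{lemma}\label{cs}
Let $\gamma$ be simple, and let $\nu$ be a finitely supported measure on the set of curves. Then
\[ \int i(\gamma,\beta)^2\,d\nu(\beta)\leq\Big(\max_{\beta\in\operatorname{supp}\nu}\ell_X(\beta)\Big)\Big(\sup_{p\in X}\int N_\beta(p)\,d\nu(\beta)\Big)\Ext_X(\gamma). \]
\end{lemma}
\begin{proof}
Let $\mathcal A$ be an embedded annulus with core $\gamma$. Choose $\sigma$ to vanish outside $\mathcal A$ and to make $\mathcal A$ a flat cylinder of height $1$. Then $\int\sigma^2\,dA=1/\operatorname{mod}\mathcal A$. Every representative of $\beta$ crosses $\mathcal A$ at least $i(\gamma,\beta)$ times, so $i(\gamma,\beta)\leq\ell_\sigma(\beta)$. By \eqref{eq:avg} and \eqref{eq:unfold},
\[ i(\gamma,\beta)^2\leq\frac14\int_XN_\beta\,dA\int_X\sigma^2N_\beta\,dA\leq\ell_X(\beta)\int_X\sigma^2N_\beta\,dA. \]
Integrate against $\nu$ and take the infimum over $\mathcal A$.
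\end{proof}

For a mapping class $\tau$, let $X^\tau$ be the remarked surface with $\ell_{X^\tau}(\gamma)=\ell_X(\tau\gamma)$.

\begin{lemma}\label{twist}
If $\tau$ is the Dehn twist about a simple curve $\alpha$, then
\[ K(X,X^{\tau^k})\geq\big(k\,\ell_X(\alpha)/\pi\big)^2. \]
\end{lemma}
\begin{proof}
Gardiner and Masur \cite{GM91} proved that $\Ext_X(\alpha)=\sup_\beta i(\alpha,\beta)^2/\Ext_X(\beta)$, with $\beta$ simple. Also $i(\tau^k\beta,\beta)=|k|\,i(\alpha,\beta)^2$ by \cite[Proposition 3.2]{FM12}. Therefore
\[ \frac{\Ext_X(\tau^k\beta)}{\Ext_X(\beta)}\geq\frac{i(\tau^k\beta,\beta)^2}{\Ext_X(\beta)^2}=k^2\Big(\frac{i(\alpha,\beta)^2}{\Ext_X(\beta)}\Big)^2. \]
Taking the supremum gives $K\geq k^2\Ext_X(\alpha)^2$. Finally $\Ext_X(\alpha)\geq\ell_X(\alpha)/\pi$, because the annular cover of $\alpha$ has modulus $\pi/\ell_X(\alpha)$.
\end{proof}

\subsection{Triangles in the hyperbolic plane}
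Write
\[ (x|y)_z=\tfrac12\big(d(x,z)+d(y,z)-d(x,y)\big). \]
There is an absolute constant $\delta$ such that $(x|y)_z\geq\min\{(x|u)_z,(u|y)_z\}-\delta$ for all points of $\HH$. If the triangle $xzy$ has angle $\theta$ at $z$, the law of cosines gives
\[ \cosh d(x,y)\geq\min\{1,1-\cos\theta\}\cosh d(x,z)\cosh d(y,z), \]
and hence
\begin{equation}\label{eq:angle}
\min\{1,1-\cos\theta\}\leq4e^{-2(x|y)_z}.
\end{equation}
In particular, $\theta\geq\pi/4$ implies $d(x,y)\geq d(x,z)+d(z,y)-3$.

\section{Closing up random geodesic segments}\label{s3}

This section proves the following proposition.

\begin{proposition}\label{test}
Let $X\in\Te$. There are finite measures $\nu$ and $\nu_p$ $(p\in X)$, supported on curves of length at most $C\log g$, such that for every curve $\gamma$:
\begin{enumerate}
\item $\int i(\gamma,\beta)\,d\nu(\beta)\leq C\ell_X(\gamma)$;
\item $\int_XN_\gamma^2\,dA\leq C\int i(\gamma,\beta)^2\,d\nu(\beta)$;
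\item $N_\gamma(p)\leq\int i(\gamma,\beta)\,d\nu_p(\beta)$, and $\nu_p$ has total mass at most $C$.
\end{enumerate}
\end{proposition}

\subsection{Good pairs}
Let $\phi_t$ be the geodesic flow, and let $v(t)$ be the base point of $\phi_tv$. Let $\mathbf m$ be the Liouville measure on $T^1X$, normalized to project to area. Fix an integer $T\geq12\delta+24$.

Partition $X$ into at most $Cg$ Borel cells of diameter at most $1$, for example by using a maximal $\frac12$-separated set. Classify $v\in T^1X$ by the two cells that contain $v(-T)$ and $v(T)$. This gives at most $Cg^2$ classes $E$. Define a measure on pairs of vectors by
\[ \mathbf P=\sum_{E:\ \mathbf m(E)>0}\frac{\mathbf m|_E\otimes\mathbf m|_E}{\mathbf m(E)}. \]
Both marginals of $\mathbf P$ equal $\mathbf m$.

For $\mathbf P$-almost every pair $(v,w)$ we form a loop. It follows $v$ from $v(-T)$ to $v(T)$, takes the shortest path to $w(T)$, follows $w$ backwards to $w(-T)$, and takes the shortest path to $v(-T)$. Its length is at most $4T+2$. Denote its free homotopy class by $\beta(v,w)$.

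A lift of the loop visits points $A$, $B$, $B'$, $A'$, $hA$ in this order, where $h\in\Gamma$ and
\[ d(A,B)=d(B',A')=2T,\qquad d(B,B')\leq1,\qquad d(A',hA)\leq1. \]
Put $x_{2j}=h^jA$ and $x_{2j+1}=h^jB$. Consecutive points of this sequence are at distance at least $2T-2$. We call $(v,w)$ \emph{good} if
\[ (x_0|x_2)_{x_1}\leq T/4\quad\text{and}\quad(x_{-1}|x_1)_{x_0}\leq T/4. \]
For a good pair $h\neq1$, so $\beta(v,w)$ is a curve.

\begin{lemma}\label{bad}
The pairs that are not good have $\mathbf P$-measure at most $Cg^2e^{-T/4}$.
\end{lemma}
\begin{proof}
Fix $v$ and its lift. If the first condition fails, then $(A|A')_{B'}>T/4-2$. By \eqref{eq:angle}, the vector at $B'$ pointing to $A'$ makes an angle at most $Ce^{-T/4}$ with the direction to $A$. This vector is a lift of $-\phi_Tw$, and it is based within distance $1$ of $B$. So $w$ lies in a set of $\mathbf m$-measure at most $Ce^{-T/4}$ that depends only on $v$. The second condition is symmetric. Hence each class $E$ contributes at most $Ce^{-T/4}$.
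\end{proof}

Call a line \emph{transverse} to a segment if it crosses the segment at an angle of at least $\pi/4$. The next proof begins with Gromov's local-to-global argument.

\begin{lemma}\label{cross}
Let $(v,w)$ be good. Let $l$ be a line transverse to $[A,B]$ at a point $Q$ whose distances to $A$ and $B$ are at least $T/3$. Then $l$ separates $\{x_j:j\leq0\}$ from $\{x_j:j\geq1\}$. Moreover, at most $i(\gamma,\beta(v,w))$ lifts of a curve $\gamma$ are lines of this kind.
\end{lemma}
\begin{proof}
We claim that $(x_{i-1}|x_j)_{x_i}\leq T/4+\delta$ for $j>i$, and use induction on $j-i$. The case $j=i+1$ is the definition of a good pair. Otherwise, the induction hypothesis gives
\[ (x_{i+1}|x_j)_{x_i}=d(x_i,x_{i+1})-(x_i|x_j)_{x_{i+1}}>T/4+\delta. \]
The claim now follows from
\[ T/4\geq(x_{i-1}|x_{i+1})_{x_i}\geq\min\{(x_{i-1}|x_j)_{x_i},(x_j|x_{i+1})_{x_i}\}-\delta. \]

Suppose that $j\geq2$ and that $[B,x_j]$ meets $l$ at a point $z$. Then
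\begin{align*}
d(B,x_j)&\geq d(B,Q)+d(Q,z)-3+d(z,x_j),\\
d(A,x_j)&\leq d(A,Q)+d(Q,z)+d(z,x_j).
\end{align*}
These give $(A|x_j)_B\geq d(B,Q)-\frac32>T/4+\delta$, contrary to the claim. The points with $j\leq-1$ are treated symmetrically. This proves the first assertion.

Now let $l$ be a lift of $\gamma$. It separates $x_0$ from $hx_0$, so it is not the axis of $h$. Distinct axes of elements of $\Gamma$ have no common endpoint. Since $x_j$ tends to the two fixed points of $h$ as $j\to\pm\infty$, the line $l$ crosses the axis of $h$. For $k\neq0$, the line $h^kl$ does not separate $x_0$ from $x_1$. So distinct lifts of this kind belong to distinct $\langle h\rangle$-orbits.
\end{proof}

\subsection{The measures}
For $u\in T^1X$, let $n_\gamma(u)$ be the number of lifts of $\gamma$ transverse to a lift of the segment $u([-2,2])$. Let $U_p\subset T^1\HH$ consist of the vectors based within distance $2$ of $\tilde p$. There is an absolute $c_0>0$ with the following property: every line within distance $1$ of $\tilde p$ is transverse to $u([-2,2])$ for a set of $u\in U_p$ of measure at least $c_0$. Indeed, take the vectors close to a unit normal of the line at its point nearest to $\tilde p$.

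\begin{proof}[Proof of Proposition \ref{test}]
By Lemma \ref{bad}, we may choose $T\leq C\log g$ so that the pairs that are not good have measure at most $c_0/(2D)$. Let $\nu$ be the image under $(v,w)\mapsto\beta(v,w)$ of the measure $\mathbf P/T$ restricted to the good pairs.

\underline{Proof of (1)}. The loop of $(v,w)$ consists of $4T+2$ geodesic segments of length at most $1$. Each of them starts at a point $v(j)$ or $w(j)$ with $j\in\Z$. A lift of $\gamma$ that crosses the axis of $h$ meets the bi-infinite lift of the loop. Hence $i(\gamma,\beta(v,w))$ is at most the sum of $N_\gamma$ over these $4T+2$ starting points. Under $\mathbf P$ each of them is distributed according to area, so (1) follows from \eqref{eq:unfold}.

\underline{Proof of (3)}. Let $\chi(v)$ be the conditional probability, given $v$, that $(v,w)$ is good. The projection $U_p\to T^1X$ is at most $D$-to-one, and $\mathbf m$ is invariant under the flow. So for every $k\in\R$,
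\[ \int_{U_p}\big(1-\chi(\phi_{-k}u)\big)\,d\mathbf m(u)\leq c_0/2. \]
Summing over the lifts counted by $N_\gamma(p)$, we obtain
\begin{equation}\label{eq:detect}
\frac{c_0}2\,N_\gamma(p)\leq\int_{U_p}n_\gamma(u)\,\chi(\phi_{-k}u)\,d\mathbf m(u).
\end{equation}
Take $k=0$. By Lemma \ref{cross}, $n_\gamma(u)\leq i(\gamma,\beta(u,w))$ whenever $(u,w)$ is good. Distribute $u$ according to $(2/c_0)\mathbf m|_{U_p}$, distribute $w$ according to its conditional law, and keep only the good pairs. The resulting distribution of $\beta(u,w)$ is the required measure $\nu_p$.

\underline{Proof of (2)}. Square \eqref{eq:detect}, apply the Cauchy--Schwarz inequality, and integrate over $p\in X$. After unfolding and substituting $u=\phi_kv$, we get
\[ \int_XN_\gamma^2\,dA\leq C\int_{T^1X}n_\gamma(\phi_kv)^2\chi(v)\,d\mathbf m(v). \]
Sum this over the $k\in5\Z$ with $|k|\leq T/2$, of which there are at least $T/10$. The corresponding subsegments of $[A,B]$ are disjoint and lie at distance at least $T/3$ from $A$ and $B$. Thus for a good pair, Lemma \ref{cross} gives
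\[ \sum_kn_\gamma(\phi_kv)^2\leq\Big(\sum_kn_\gamma(\phi_kv)\Big)^2\leq i(\gamma,\beta(v,w))^2. \]
Dividing by $T$ proves (2).
\end{proof}

\section{The upper bound for the dilatation}\label{s4}

\begin{proof}[Proof of \eqref{eq:main}]
Let $\nu$ be the measure given by Proposition \ref{test} for $Y$, and let $\nu_p$ be the measures given by it for $X$. Every $\beta$ in the support of $\nu$ satisfies
\begin{equation}\label{eq:len}
\ell_X(\beta)\leq L(Y,X)\,\ell_Y(\beta)\leq CL(Y,X)\log g.
\end{equation}
For $p\in X$, part (3) on $X$ and part (1) on $Y$ give
\begin{equation}\label{eq:dens}
\begin{aligned}
\int N^X_\beta(p)\,d\nu(\beta)&\leq\iint i(\beta,\alpha)\,d\nu(\beta)\,d\nu_p(\alpha)\\
&\leq C\int\ell_Y(\alpha)\,d\nu_p(\alpha)\leq CL(X,Y)\log g.
\end{aligned}
\end{equation}
Let $\gamma$ be simple. By Lemma \ref{ext} and part (2) on $Y$,
\[ \Ext_Y(\gamma)\leq C\int i(\gamma,\beta)^2\,d\nu(\beta). \]
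Apply Lemma \ref{cs} on $X$ to the right-hand side. With \eqref{eq:len} and \eqref{eq:dens}, this yields
\[ \Ext_Y(\gamma)\leq C(\log g)^2L(X,Y)L(Y,X)\Ext_X(\gamma). \]
Kerckhoff's formula finishes the proof.
\end{proof}

\section{Construction of the examples}\label{s5}

Put $\lambda=\max\{2,3\epsilon\}$ and $w=\lambda/2$.

\subsection{Squeezing a collar}
Let $Z$ be a closed hyperbolic surface of genus $g$ with systole at least $\lambda$. Let $\alpha$ be a simple closed geodesic of length $m\lambda$, where $1\leq m\leq g$, with an embedded collar
\[ \mathcal C=\big([-w,w]\times\R/\Z,\ \ dr^2+(m\lambda\cosh r)^2d\theta^2\big). \]
Define $\rho$, $\kappa$ and $R$ by
\[ \cosh\rho=m\cosh w,\qquad\kappa=\frac{\tanh w}{\tanh\rho},\qquad R=\frac\rho\kappa. \]
Then $\frac34\leq\kappa\leq1$ and $\max\{w,\log m\}\leq R\leq C\log g$. Replace $\mathcal C$ by
\[ \mathcal C^*=\big([-R,R]\times\R/\Z,\ \ dr^2+(\lambda\cosh\kappa r)^2d\theta^2\big). \]
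The two warping functions agree to first order on the boundary. So we obtain a $C^{1,1}$ metric whose curvature $\mathcal K$ takes the values $-1$ and $-\kappa^2$. We call it the \emph{model metric}. The hyperbolic metric in its conformal class is \emph{$Z$ squeezed along $\alpha$}. It is marked by rescaling the coordinate $r$.

\begin{lemma}\label{squeeze}
The length element of the squeezed surface lies between $\frac34$ and $1$ times that of the model metric. The squeezed surface belongs to $\Te$.
\end{lemma}
\begin{proof}
The first assertion is the Ahlfors--Schwarz lemma. If $e^u$ is the ratio of the length elements, then $\operatorname{div}\nabla u=e^{2u}+\mathcal K$ weakly, with $-1\leq\mathcal K\leq-\frac9{16}$. Testing against $u_+$ and against $(\log\frac34-u)_+$ shows that both functions vanish.

Suppose that an essential loop has model length less than $w$. It is not contained in $\mathcal C^*$, whose circles have length at least $\lambda$. So it enters $\mathcal C^*$ only to depths $s\leq w/2$. At depth $s$, the circumference of $\mathcal C^*$ is at least $e^{-s}m\lambda\cosh w$, and the circumference of $\mathcal C$ is at most twice this number. The loop therefore gives an essential loop in $Z$ of length less than $2w=\lambda$, which is impossible. Hence the systole of the squeezed surface is at least $\frac34w\geq\epsilon$.
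\end{proof}

Let $\psi$ equal $0$ on $(-\infty,-1]$, equal $1$ on $[1,\infty)$, and be linear in between. For $k\in\Z$, define
\[ F_k:\mathcal C^*\to\mathcal C,\qquad F_k(r,\theta)=\big(wr/R,\ \theta+k\psi(r)\big). \]

\begin{lemma}\label{maps}
We have
\[ \Lip(F_k)\leq C(1+|k|)m,\qquad\Lip(F_k^{-1})\leq C(1+|k|)\log g. \]
Moreover, $F_k$ is homotopic relative to the boundary to a homeomorphism of dilatation at most $C(1+k^2)m$.
\end{lemma}
\begin{proof}
The circumferences of $\mathcal C$ lie between $m$ and $Cm$. Those of $\mathcal C^*$ lie between $1$ and $Cm$, and they are at most $C$ on the support of $\psi'$. Since $w\leq R\leq C\log g$, the Lipschitz bounds follow by differentiation.

The cylinders $\mathcal C$ and $\mathcal C^*$ are conformal to flat cylinders of circumference $1$ and heights $H$ and $H^*$. Both $mH$ and $H^*$ lie in $[1/C,C]$. The affine map that twists $k$ times has matrix $\left(\begin{smallmatrix}1&k/H^*\\0&H/H^*\end{smallmatrix}\right)$. Its dilatation is at most the sum of the squares of the entries divided by the determinant, which is at most $C(1+k^2)m$.
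\end{proof}

\subsection{The surface to be squeezed}
To reach every genus for an arbitrary $\epsilon$, we use the following part of a result of Wu and Zhang.

\begin{proposition}[{\cite[Proposition 1.4]{WZ25}}]\label{blocks}
There is $h_0=h_0(\lambda)\geq1$ such that for each $h\geq h_0$ there is a compact hyperbolic surface $P_h$ of genus $h$ with the following properties. It has two geodesic boundary components, both of length $\lambda$. Their half-collars of width $\lambda/2$ are embedded and disjoint. Every simple closed geodesic in $P_h$ has length at least $\lambda$.
\end{proposition}

A systole of the double of $P_h$ is simple, and it either stays in one half or crosses a collar. So all closed geodesics in $P_h$ have length at least $\lambda$. Consequently, any closed surface glued from finite covers of the $P_h$, along boundary components of length $\lambda$, has systole at least $\lambda$.

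Take a connected double cover of $P_{h_0}$ with four boundary components, and glue two of them together. The resulting surface $W$ has two boundary components. It contains a non-separating geodesic $\alpha_0$ of length $\lambda$ with a collar of half-width $w$. Choose a simple closed geodesic $\beta_0$ that crosses $\alpha_0$ once. Choose a closed $1$-form $\omega_0$ dual to $\beta_0$, supported in the interior of $W$, with $\int_{\alpha_0}\omega_0=1$.

Consider the cyclic cover of $W$ of degree $m$ defined by the periods of $\omega_0$ modulo $m$. It has $2m$ boundary components, all of length $\lambda$. Glue all but two of them in pairs, and call the result $V_m$. Then $\chi(V_m)=-4h_0m$. The preimage of $\alpha_0$ is a single geodesic $\alpha$ of length $m\lambda$, with a collar of half-width $w$. A lift $\beta$ of $\beta_0$ is a simple closed geodesic of length at most $C$ that crosses $\alpha$ once. The pull-back $\omega$ of $\omega_0$ satisfies
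\begin{equation}\label{eq:form}
\int_\alpha\omega=m,\qquad\int_\beta\omega=0,\qquad|\omega|\leq C,\qquad\int|\omega|^2\,dA\leq Cm.
\end{equation}

Let $g$ be large, put $M_g=\lfloor g/(8h_0)\rfloor$, and let $1\leq m_1,m_2\leq M_g$ be integers. Glue $V_{m_1}$, $V_{m_2}$ and $P_h$ in a cycle, where $h=g-1-2h_0(m_1+m_2)\geq h_0$. This gives a closed surface $Z$ of genus $g$. Write $\alpha_j,\beta_j,\omega_j$ for the objects in $V_{m_j}$, with $\omega_j$ extended by zero. Let $\tau_j$ be the Dehn twist about $\alpha_j$.

Let $X$ be $Z$ squeezed along $\alpha_1$, and let $Y_0$ be $Z$ squeezed along $\alpha_2$. For integers $k_1,k_2\geq1$, put $\tau=\tau_1^{k_1}\tau_2^{k_2}$ and $Y=Y_0^\tau$. By Lemma \ref{squeeze}, $X,Y\in\Te$.

\begin{proposition}\label{examples}
These surfaces satisfy $L(X,Y)\geq m_1/C$ and
\begin{align*}
\frac{k_1m_1}{C\log g}&\leq L(X,Y)\leq C\max\{k_1m_1,\ k_2\log g\},\\
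\frac{k_2m_2}{C\log g}&\leq L(Y,X)\leq C\max\{k_2m_2,\ k_1\log g\},\\
\frac{k_1^2m_1}{C(\log g)^2}&\leq K(X,Y)\leq C\max\{k_1^2m_1,\ k_2^2m_2\}.
\end{align*}
\end{proposition}
\begin{proof}
By Lemma \ref{squeeze} we may work in the model metrics. Map the model of $X$ to the model of $Y_0$ by $F_{k_1}$ on the first cylinder, by $F_{-k_2}^{-1}$ on the second, and by the identity elsewhere. This map represents $\tau$, so Lemma \ref{maps} gives all three upper bounds.

The Lipschitz bound for $F_0^{-1}$ gives $\ell_X(\beta_1)\leq C\log g$. By Lemma \ref{ext}, $\Ext_X(\beta_1)\leq C(\log g)^2$. The piece $V_{m_1}$ is unchanged in the model of $Y_0$, and $\omega_1$ has period $\pm k_1m_1$ on $\tau\beta_1$. Using \eqref{eq:form}, and taking $\sigma=|\omega_1|$ in the definition of extremal length, we find
\[ \ell_Y(\beta_1)\geq\frac{k_1m_1}C,\qquad\Ext_Y(\beta_1)\geq\frac{(k_1m_1)^2}{Cm_1}. \]
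This proves the lower bounds in the first and third lines. For the second line, use $\tau^{-1}\beta_2$ and $\omega_2$ in the same way. Finally, $\ell_X(\alpha_1)\leq\lambda$, while $\ell_Y(\alpha_1)\geq m_1/C$ by \eqref{eq:form}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{region}}\label{s6}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $X$ be the surface of Section \ref{s5} with $m_1=M_g$. A representative of a curve $\gamma$ crosses $\mathcal C^*$ at least $i(\alpha_1,\gamma)$ times. Since $R\geq\log M_g\geq\frac23\log g$ for large $g$, Lemma \ref{squeeze} gives
\begin{equation}\label{eq:wide}
\ell_X(\gamma)\geq\tfrac32R\,i(\alpha_1,\gamma)\geq(\log g)\,i(\alpha_1,\gamma).
\end{equation}
Take $k=\lceil\log g\rceil$ and $Y=X^{\tau_1^k}$. Inserting $k$ copies of $\alpha_1$ at each crossing, we obtain
\[ \ell_X(\tau_1^{\pm k}\gamma)\leq\ell_X(\gamma)+k\lambda\,i(\alpha_1,\gamma)\leq C\ell_X(\gamma). \]
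So $L(X,Y)$ and $L(Y,X)$ are at most $C$. By Lemma \ref{twist}, $K(X,Y)\geq(k\epsilon/\pi)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{region}]
\underline{Proof of (1)}. By Lemma \ref{ext}, for $X,Y\in\Te$ and simple $\gamma$, the two ratios
\[ \frac{\Ext_Y(\gamma)}{\Ext_X(\gamma)}\quad\text{and}\quad\frac{\ell_Y(\gamma)^2}{\ell_X(\gamma)^2} \]
differ by a factor at most $Cg$. Taking suprema gives $|d_L-d_T|\leq\frac12\log g+C$. Conversely, take $m_1=M_g$ and $m_2=k_1=k_2=1$ in Proposition \ref{examples}. Then $L(X,Y)\geq g/C$ and $K(X,Y)\leq Cg$, so $d_L(X,Y)-d_T(X,Y)\geq\frac12\log g-C$.

\underline{Proof of (2)}. The conditions \eqref{eq:region} are necessary, by Wolpert's inequality, part (1) and \eqref{eq:main}.

Suppose that they hold. By symmetry we may assume $a\geq b$. Then $a\geq t$ and $b\geq 2t-a\geq0$. Put $t'=\min\{b,t\}$ and choose
\begin{align*}
m_1&=\min\{M_g,\lceil g^{2(a-t)}\rceil\},&k_1&=\lceil g^{2t-a}\rceil,\\
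m_2&=\min\{M_g,\lceil g^{2(b-t')}\rceil\},&k_2&=\lceil g^{2t'-b}\rceil.
\end{align*}
By \eqref{eq:region}, all four exponents are non-negative, and $2(a-t)$ and $2(b-t')$ are at most $1$. Therefore, up to factors $g^{o(1)}$,
\[ k_1m_1=g^a,\qquad k_2m_2=g^b,\qquad k_1^2m_1=g^{2t},\qquad k_2^2m_2=g^{2t'}\leq g^{2t}. \]
Moreover, $2t-a\leq b$ and $2t'-b\leq a$. Proposition \ref{examples} now gives
\[ L(X,Y)=g^{a+o(1)},\qquad L(Y,X)=g^{b+o(1)},\qquad K(X,Y)=g^{2t+o(1)}.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{norm}}\label{s7}

We use the following standard facts; see \cite{Ahl61,GL00}.
\begin{itemize}
\item A bounded Beltrami differential $\mu$ on the unit disc induces a continuous vector field $V_\mu$ on the circle, normalized to vanish at three fixed points. If $\mu_n\to\mu$ boundedly and pointwise, then $V_{\mu_n}\to V_\mu$ uniformly.
\item Every tangent vector $\xi$ to $\T_g$ is represented by a harmonic differential $\mu=(1-|z|^2)^2\bar q$, with $q$ holomorphic, and $\|\xi\|_T\leq\|\mu\|_\infty$.
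\item If a bounded differential of this form has $V_\mu=0$, then $\mu=0$.
\end{itemize}

\begin{proof}[Proof of the upper bound]
Suppose that no constant works. Then there are $X_n\in\T_{g_n}^{\geq\epsilon}$ and tangent vectors $\xi_n$ whose harmonic representatives satisfy
\[ \|\mu_n\|_\infty=1,\qquad\|\xi_n\|_S\leq\frac1{n\log g_n}. \]
Uniformize $X_n$ so that $|\mu_n(0)|=1$. By Montel's theorem, a subsequence of the $\mu_n$ converges pointwise to a harmonic differential $\mu\neq0$.

Perform the construction of Section \ref{s3} on $X_n$ with $T_n=\lceil\sqrt n\log g_n\rceil$. By Lemma \ref{bad}, the measure of the pairs that are not good tends to zero. Given a line and a unit vector tangent to it, we can therefore choose good pairs $(v_n,w_n)$ such that lifts of $v_n$ converge to that vector. Apply Lemma \ref{cross} to the perpendiculars to the segment of $v_n$ at the times $\pm T_n/2$. It shows that the axes of the associated deck transformations converge to the given line. Their translation lengths are at most $4T_n+2$.

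Any four distinct points on the circle are the endpoints of two crossing lines. Approximate these lines as above by the axes of $h_{1,n}$ and $h_{2,n}$, which cross at an angle $\varphi_n$. Let $\ell_1,\ell_2,\ell_{12}$ be the translation lengths of $h_{1,n}$, $h_{2,n}$ and their product. With the axes oriented by the translations, \cite[\S7.38]{Bea83} gives
\[ \cos\varphi_n=\frac{\cosh(\ell_{12}/2)-\cosh(\ell_1/2)\cosh(\ell_2/2)}{\sinh(\ell_1/2)\sinh(\ell_2/2)}. \]
This identity persists under deformation. Since $\ell_1,\ell_2\geq\epsilon$ and $\ell_{12}\leq\ell_1+\ell_2$, the partial derivatives of the right-hand side are bounded by $C$. Hence
\[ |d\cos\varphi_n(\xi_n)|\leq CT_n\|\xi_n\|_S\longrightarrow0. \]
Now $(1+\cos\varphi_n)/2$ is a cross-ratio of the four endpoints of the axes. Its derivative along $\xi_n$ is its derivative along the vector field $V_{\mu_n}$. Passing to the limit, we see that $V_\mu$ preserves the cross-ratio of the four given points to first order. These points were arbitrary and $V_\mu$ is normalized, so $V_\mu=0$. Thus $\mu=0$, a contradiction.
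\end{proof}

\begin{proof}[Proof of the lower bound]
Let $X$ be as in \eqref{eq:wide}, and put $k=\lceil e\pi/\epsilon\rceil$. Let $X_s$ be the unit speed Fenchel--Nielsen twist along $\alpha_1$ from $X$ to $X^{\tau_1^k}$, so that $0\leq s\leq k\ell_X(\alpha_1)\leq C$. By Lemma \ref{twist}, the endpoints of this path are at Teichm\"uller distance at least $1$. So its tangent vector $\xi$ at some $X_s$ has $\|\xi\|_T\geq1/C$.

Along the path, the derivative of $\ell(\gamma)$ is a sum of $i(\alpha_1,\gamma)$ cosines \cite{Ker83}. Together with \eqref{eq:wide}, this gives
\[ \ell_{X_s}(\gamma)\geq(\log g-C)\,i(\alpha_1,\gamma), \]
and hence $\|\xi\|_S\leq C/\log g$ for large $g$. Curves that do not cross $\alpha_1$ keep their lengths, so $X_s\in\Te$.
\end{proof}

\section{Further remarks}\label{s8}

First, the estimates above also give the largest asymmetry of Thurston's metric on the thick part. For large $g$,
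\[ \log g-\log\log g-C\leq\sup_{X,Y\in\Te}\big(d_L(X,Y)-d_L(Y,X)\big)\leq\log g+C. \]
The upper bound follows from Theorem \ref{region}(1), since $d_T$ is symmetric. The lower bound is Proposition \ref{examples} with $m_1=M_g$ and $m_2=k_1=k_2=1$.

Secondly, thickness cannot be dropped from Theorem \ref{main}. Already in fixed genus, Choi and Rafi \cite{CR07} found pairs of thin surfaces with $d_S\to0$ and $d_T\to\infty$. We have not determined the best dependence of our constants on $\epsilon$.

Finally, Theorem \ref{norm} concerns tangent vectors. We do not know whether the inequality $d_T\leq C(\log g)\,d_S$ holds for all pairs in $\Te$. By Theorem \ref{main}, it does hold when $d_S\geq(\log\log g)/\log g$ and $g$ is large.

\begin{thebibliography}{ALPS10}
\bibitem[Ahl61]{Ahl61} L. V. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. \textbf{74} (1961), 171--191.
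\bibitem[ALPS10]{ALPS} D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, \emph{On local comparison between various metrics on Teichm\"uller spaces}, arXiv:1012.2482.
\bibitem[Bea83]{Bea83} A. F. Beardon, \emph{The Geometry of Discrete Groups}, Springer, 1983.
\bibitem[Bro99]{Bro99} R. Brooks, \emph{Platonic surfaces}, Comment. Math. Helv. \textbf{74} (1999), 156--170.
\bibitem[Bus92]{Bus92} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.
\bibitem[CR07]{CR07} Y.-E. Choi and K. Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. Lond. Math. Soc. \textbf{76} (2007), 739--756.
\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem[GL00]{GL00} F. P. Gardiner and N. Lakic, \emph{Quasiconformal Teichm\"uller Theory}, American Mathematical Society, 2000.
\bibitem[GM91]{GM91} F. P. Gardiner and H. Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991), 209--237.
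\bibitem[KM15]{KM15} J. Kahn and V. Markovic, \emph{The good pants homology and the Ehrenpreis conjecture}, Ann. of Math. \textbf{182} (2015), 1--72.
\bibitem[Ker80]{Ker80} S. P. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology \textbf{19} (1980), 23--41.
\bibitem[Ker83]{Ker83} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.
\bibitem[Li03]{Li03} Z. Li, \emph{Length spectrums of Riemann surfaces and the Teichm\"uller metric}, Bull. Lond. Math. Soc. \textbf{35} (2003), 247--254.
\bibitem[Min96]{Min96} Y. N. Minsky, \emph{Extremal length estimates and product regions in Teichm\"uller space}, Duke Math. J. \textbf{83} (1996), 249--286.
\bibitem[RT13]{RT13} K. Rafi and J. Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. \textbf{162} (2013), 1833--1876.
\bibitem[\v Sar12]{Sar12} D. \v Sari\'c, \emph{Fenchel--Nielsen coordinates on upper bounded pants decompositions}, arXiv:1209.5819.
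\bibitem[Shi03]{Shi03} H. Shiga, \emph{On a distance defined by the length spectrum on Teichm\"uller space}, Ann. Acad. Sci. Fenn. Math. \textbf{28} (2003), 315--326.
\bibitem[Sor72]{Sor72} T. Sorvali, \emph{The boundary mapping induced by an isomorphism of covering groups}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{526} (1972).
\bibitem[Str84]{Str84} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.
\bibitem[Thu86]{Thu86} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, 1986, arXiv:math/9801039.
\bibitem[Wol79]{Wol79} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. \textbf{109} (1979), 323--351.
\bibitem[WZ25]{WZ25} Y. Wu and H. Zhang, \emph{Spectral gaps on thick part of moduli spaces}, arXiv:2501.09266.
\end{thebibliography}

\end{document}
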